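\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rque}[thm]{Remark}

\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tC}{\widetilde C}

\title[Rognes's conjecture fails for Euclidean domains]{Rognes's connectivity conjecture fails for Euclidean domains}
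\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1992, Rognes filtered algebraic $K$-theory by rank and conjectured that the common basis complex of $R^n$ is $(2n-4)$-connected when $R$ is a local ring or a Euclidean domain. We disprove this conjecture: it fails for $n=3$ and $R=\Qb[t,(t^4-10t^2+1)^{-1}]$. We also construct one Euclidean domain for which the complex has homology in degree $n-1$, the lowest possible degree, for every $n\geq 2$. The obstruction comes from a Poincar\'e--Birkhoff--Witt basis of a module of Milnor symbols.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $R$ be a principal ideal domain. A family of direct summands of $R^n$ has a \emph{common basis} if each of them is spanned by a subset of one fixed basis. For instance, the lines of $\Zb^2$ through $(1,0)$ and $(1,1)$ have a common basis, whereas those through $(1,0)$ and $(1,2)$ do not. The families of proper non-zero summands with a common basis are the simplices of the \emph{common basis complex} $\CB(R^n)$. Rognes showed in \cite{Rog} that these complexes describe the layers of a filtration of the $K$-theory spectrum of $R$. His \emph{connectivity conjecture} \cite[Conjecture 12.3]{Rog} predicts that the reduced homology of $\CB(R^n)$ is concentrated in degree $2n-3$ when $R$ is Euclidean. It makes the same prediction, with free summands, for local rings.

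Galatius, Kupers and Randal-Williams \cite{GKRW} obtained the predicted connectivity after taking homotopy orbits under $\GL_n(R)$, for connected semi-local rings with infinite residue fields. Miller, Patzt and Wilson \cite{MPW} proved the conjecture for fields, and related it to the Koszul property of a monoid made of Steinberg modules. For finite fields, see also \cite{HHS} and \cite{BPW}. To our knowledge, no counter-example was known.\\

We show that the conjecture is false. For the Euclidean domain
\[
R=\Qb\left[t,\frac{1}{t^4-10t^2+1}\right],
\]
the group $\tH_2(\CB(R^3))$ surjects onto $\Zb/2$. The failure can moreover be as large as possible. For every Euclidean domain, the reduced homology of $\CB(R^n)$ vanishes below degree $n-1$. We give a single Euclidean domain for which $\tH_{n-1}(\CB(R^n))$ surjects onto $\Zb/N$ for all $n,N\geq 2$. These surjections are $\GL_n(R)$-invariant, so that the weaker conjecture on homotopy orbits is false too.\\

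Our approach bears some resemblance to the work of Bellier-Mill\`es, Delcroix-Oger and Hoffbeck \cite{BDH}. Starting from Vallette's identification of order complexes with bar constructions \cite{Val}, they read a Poincar\'e--Birkhoff--Witt (PBW) basis on the maximal chains of a family of posets, and they test its coherence by comparing two rewritings of one element of weight $3$. We work with posets of summands. A filtration of bar type identifies $\tH_{n-1}(\CB(R^n))$ with the relations of weight $n$ between apartments, modulo those coming from smaller weights. Maximal chains of summands then provide a PBW basis for a module of Milnor symbols. The constant term in this basis is an invariant of relations. Finally, we rewrite one apartment with respect to a second $k[t]$-lattice and compute the invariant of the resulting relation.

Several ingredients have classical sources. Suslin \cite{Sus} related configurations of vectors to Milnor $K$-theory, and our use of iterated residues imitates the theory of Orlik and Solomon \cite{OS}. Unexpected relations of weight $2$ between apartments over Euclidean number rings were found in \cite{KMPW}; those are compatible with Rognes's conjecture. We learnt from Becher's work \cite{Bec} that the Milnor ring of a multiquadratic extension can be large modulo the ground field.

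We do not decide the conjecture for local rings or for $\Zb$. Our classes are detected with finite coefficients, and we do not know whether they survive over $\Qb$.

\subsection*{Outline of the paper}
Section 1 computes the first possibly non-zero homology group of the common basis complex. Section 2 constructs the PBW basis and the invariant. The main theorem, in Section 3, evaluates this invariant for localisations of polynomial rings. Section 4 contains the two counter-examples.

\subsection*{Notation}
Throughout, $R$ is a Euclidean domain with fraction field $E$, and $V$ is a free $R$-module of rank $n$. The Euclidean function $\delta:R\to\Nb$ is normalised so that it vanishes exactly at $0$. A \emph{line} is a summand of rank $1$. Bases are ordered, and a \emph{partial basis} is a basis of a summand, possibly of the zero summand. Homology has integer coefficients, and $\tC_*$ denotes augmented simplicial chains.

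\section{Posets of summands and associated constructions}

We first recall the Steinberg module and its generators. We then express the bottom homology of $\CB(V)$ in terms of the relations between these generators.

\subsection{Recollections on Steinberg modules}

A \emph{flag of length $s$} is a chain of summands $0=W_0\subset W_1\subset\cdots\subset W_s$ of $V$, where $W_i$ has rank $i$. It is \emph{complete} if $s=n$.

For $n\geq1$, let $T(V)$ be the order complex of the poset of proper non-zero summands. Summands correspond bijectively to subspaces of $V\otimes E$. By the Solomon--Tits theorem \cite{Sol}, the reduced homology of $T(V)$ is therefore concentrated in degree $n-2$.

\begin{defi}
The \emph{Steinberg module} is $\St(V)=\tH_{n-2}(T(V))$, and $\St(0)=\Zb$. The \emph{apartment} of a basis $b=(v_1,\ldots,v_n)$ is the element
\[
[b]=\sum_{\sigma\in\mathbb S_n}\operatorname{sgn}(\sigma)\,\bigl(0\subset Rv_{\sigma(1)}\subset Rv_{\sigma(1)}+Rv_{\sigma(2)}\subset\cdots\subset V\bigr)\in\St(V).
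\]
\end{defi}

The group $\St(V)$ is free abelian. By universal coefficients, for any abelian group $A$, the group $\St(V)\otimes A$ consists of the $A$-linear combinations of complete flags which satisfy the following \emph{cycle condition}: for $1\leq i\leq n-1$, the coefficients of the flags with prescribed members $W_j$, $j\neq i$, have sum zero.

For a line $L$, we define $d_L:\St(V)\to\St(V/L)$ by keeping the flags with $W_1=L$ and dividing them by $L$. If $L=Rv_i$, then $d_L[b]$ is $(-1)^{i-1}$ times the apartment of the images of the other vectors. If no vector of $b$ spans $L$, then $d_L[b]=0$.

The next lemma goes back to Ash and Rudolph \cite{AR}. We include a proof by rewriting.

\begin{lem}\label{lem:AR}
The apartments $[b]$ generate $\St(V)$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n\leq 1$ being clear. Fix a surjective linear form $\ell:V\to R$ with kernel $H$. The \emph{height} of a line is the least value of $\delta(\ell(v))$ on its generators $v$.

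Let $z\in\St(V)$ be non-zero. Among the finitely many lines with $d_Lz\neq0$, choose one of maximal height, with a generator $v$ realising this height. Assume that the height is positive. By induction, $d_Lz$ is a combination of apartments of $V/L$. By Euclidean division, each of their vectors has a lift $w$ with $\delta(\ell(w))<\delta(\ell(v))$. Together with $v$, these lifts give a combination $z'$ of apartments of $V$. We have $d_L(z-z')=0$, and every other line $L'$ with $d_{L'}z'\neq0$ has smaller height than $L$. After finitely many such steps, we may assume that all the flags in the support of $z$ satisfy $W_1\subset H$.

We claim that then $z=0$. Otherwise, choose a flag in the support for which the least index $i$ with $W_i\not\subset H$ is minimal. We have $i\geq2$ and $W_{i-1}=W_i\cap H$. The cycle condition provides another flag in the support which differs from this one only at the index $i-1$. Its member of rank $i-1$ is not contained in $H$, which contradicts minimality.
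\end{proof}

\begin{defi}
The group of \emph{frames} $\Fr(V)$ is generated by the bases of $V$, with the following identifications: multiplying a vector by a unit does nothing, and exchanging two vectors changes the sign. The group of \emph{relations} $\Rel(V)$ is the kernel of the map $\Fr(V)\to\St(V)$, $b\mapsto[b]$.
\end{defi}

Suppose that $V=L\oplus W$ with $L=Rv$. Concatenation $b\mapsto(v,b)$ defines a map $\Fr(W)\to\Fr(V)$, written $\rho\mapsto L\cdot\rho$. The apartment $[v,b]$ is obtained from $[b]$ by a linear map, which inserts $L$ in a flag at all positions with alternating signs. Conversely, $d_L$ recovers $[b]$ from $[v,b]$. Hence
\begin{equation}\label{eq:product}
L\cdot\rho\in\Rel(V)\iff\rho\in\Rel(W).
\end{equation}

\begin{defi}
The group of \emph{decomposable relations} is
\[
\Dec(V)=\sum_{V=L\oplus W}L\cdot\Rel(W)\ \subset\ \Rel(V),
\]
where $L$ runs over the lines and $W$ over their complements.
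\end{defi}

\subsection{A filtration of bar type}

Let $P(V)$ be the set of all families $D$ of summands which have a common basis, contain $0$ and $V$, and are closed under sums and intersections. Each such $D$ is a distributive lattice with at most $2^n$ elements. We order $P(V)$ by inclusion; its least element is $o=\{0,V\}$.

Sending a simplex to the proper part of the lattice it generates is a closure operator on the face poset of $\CB(V)$. Thus $P(V)\setminus\{o\}$ is homotopy equivalent to $\CB(V)$. The relative chain complex
\[
Q(V)=C_*\bigl(P(V),\,P(V)\setminus\{o\}\bigr)
\]
therefore satisfies $H_j(Q(V))=\tH_{j-1}(\CB(V))$. For $n=1$, it is $\Zb$ in degree $0$.

\begin{defi}
Let $X$ be an upper set of $P=P(V)$. The complex $C(X)$ has as a basis the pairs $(D_0<\cdots<D_a\,;\,\varphi)$, where $a\geq0$, the $D_i$ lie in $X$, and $\varphi$ is a possibly empty chain in $D_0\setminus\{0,V\}$. Such a pair has degree $a+|\varphi|$. The differential is the total differential formed from the simplicial differential on the $D_i$ and the augmented simplicial differential on $\varphi$.
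\end{defi}

We compute this complex in two ways. For $D\in P$, let $T^D\subset T(V)$ be the subcomplex of chains $\varphi$ such that $D\cup\varphi$ has a common basis. In particular $T^o=T(V)$. For fixed $\varphi$, the elements of $P$ containing $D\cup\varphi$ form a poset which is empty or has a least element. Filtering by $|\varphi|$, we get a quasi-isomorphism
\begin{equation}\label{eq:first}
C(P_{\geq D})\xrightarrow{\ \sim\ }\tC_{*-1}(T^D).
\end{equation}

Next, let $X'\subset X$ be upper sets. The cardinality of $D_0$ defines a finite filtration of $C(X)/C(X')$. Its associated graded is the direct sum, over $D\in X\setminus X'$, of the complexes
\[
G_D=C_*(P_{\geq D},P_{>D})\otimes\tC_{*-1}(D\setminus\{0,V\}).
\]
If $D$ is not Boolean, the sum $S$ of its atoms differs from $V$. The inclusions $W\supset W\cap S\subset S$ then contract $D\setminus\{0,V\}$, so $G_D$ is acyclic. If $D$ is Boolean, its atoms form a decomposition $V=V_1\oplus\cdots\oplus V_r$. In this case $D\setminus\{0,V\}$ is a sphere of dimension $r-2$, and $P_{\geq D}\cong\prod_iP(V_i)$. The Eilenberg--Zilber theorem gives
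\begin{equation}\label{eq:second}
H_j(G_D)\cong H_{j-r+1}\bigl(Q(V_1)\otimes\cdots\otimes Q(V_r)\bigr).
\end{equation}

The following proposition is in the spirit of the bar constructions of \cite{MPW}. We prove it directly.

\begin{prop}\label{prop:homology}
Let $n\geq2$. We have $\tH_j(\CB(V))=0$ for $j\leq n-2$, and there is a $\GL(V)$-equivariant isomorphism
\[
\tH_{n-1}(\CB(V))\cong\Rel(V)/\Dec(V).
\]
\end{prop}

\begin{proof}
We use induction on $n$. Set $P^+=P\setminus\{o\}$. Let $P^f\subset P^+$ be the set of lattices of cardinality $2^n$, which correspond to the decompositions of $V$ into lines. The homology of $C(P^f)$ is $\Fr(V)$, placed in degree $n-1$.

Let $D\in P^+\setminus P^f$ be Boolean with $r$ atoms, $q\geq1$ of which have rank at least $2$. The ranks of these $q$ atoms are smaller than $n$ and have sum $n-(r-q)$. By \eqref{eq:second} and the induction hypothesis, $G_D$ has no homology below degree
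\[
(r-1)+n-(r-q)=n-1+q.
\]
Consequently, for every upper set $X\subset P^+$, the complex
\[
\overline C(X)=C(X)/C(X\cap P^f)
\]
has no homology below degree $n$. It follows that $C(P^+)$ has no homology below degree $n-1$, and that we have an exact sequence
\begin{equation}\label{eq:presentation}
H_n(\overline C(P^+))\longrightarrow\Fr(V)\longrightarrow H_{n-1}(C(P^+))\longrightarrow0.
\end{equation}

Call $D\in P^+\setminus P^f$ \emph{elementary} if it is Boolean with $q=1$. We claim that $H_n(\overline C(P^+))$ is generated by the images of the groups $H_n(\overline C(P_{\geq D}))$, with $D$ elementary. For $3\leq c\leq 2^n$, let $X_c$ be the set of lattices of cardinality at least $c$. We have $\overline C(X_{2^n})=0$, and for $c<2^n$ an exact sequence
\[
H_n(\overline C(X_{c+1}))\longrightarrow H_n(\overline C(X_c))\longrightarrow\bigoplus_{|D|=c}H_n(G_D).
\]
Only elementary lattices contribute to the last sum. For each of them, the map $H_n(\overline C(P_{\geq D}))\to H_n(G_D)$ is onto, because $H_{n-1}(\overline C(P_{>D}))=0$. The claim follows by descending induction on $c$.

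By \eqref{eq:first}, we have $H_{n-1}(C(P_{\geq D}))=\tH_{n-2}(T^D)$. This group embeds in $\St(V)$, since $T(V)$ has dimension $n-2$. The image of $H_n(\overline C(P_{\geq D}))$ in $\Fr(V)$ is thus the group of relations supported on the decompositions into lines which refine $D$. Every elementary lattice contains one of the form $\{0,L,W,V\}$, with $V=L\oplus W$ and $L$ a line, and these lattices are elementary when $n\geq3$. By \eqref{eq:product}, the image of the first map of \eqref{eq:presentation} is $\Dec(V)$. This also holds for $n=2$, where both groups vanish. Hence
\[
H_{n-1}(C(P^+))=\Fr(V)/\Dec(V).
\]

Finally, $C(P)/C(P^+)=Q(V)$. By \eqref{eq:first}, the homology of $C(P)$ is $\St(V)$, placed in degree $n-1$. So $H_j(Q(V))=0$ for $j\leq n-2$, and the sequence
\[
0\to H_n(Q(V))\to\Fr(V)/\Dec(V)\to\St(V)\to H_{n-1}(Q(V))\to0
\]
is exact. Its middle map is $b\mapsto[b]$, which is onto by Lemma \ref{lem:AR}. All these constructions are natural in $V$.
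\end{proof}

\section{Symbols}

In this section, we attach a Milnor symbol to every partial basis. We show that the module spanned by these symbols has a PBW basis, and we deduce an invariant of $\Rel(V)/\Dec(V)$.

\subsection{Recollections on Milnor $K$-theory}

The Milnor ring $K_*(F)$ of a field $F$ is the quotient of the tensor algebra of $F^\times$ by the elements $a\otimes(1-a)$. Its products of generators are written $\{a_1,\ldots,a_j\}$. It is graded commutative and satisfies $\{a,a\}=\{a,-1\}$. We use the following facts, for which we refer to \cite[Section 2]{Mil} and \cite[Chapter 7]{GS}.

\begin{enumerate}
\item[(K1)] Let $F$ have a discrete valuation, with uniformiser $\pi$ and residue field $\kappa$. There is a ring morphism $s_\pi:K_*(F)\to K_*(\kappa)$ with $s_\pi\{\pi^ru\}=\{\bar u\}$ for every unit $u$. There is also a \emph{residue} $\partial:K_*(F)\to K_{*-1}(\kappa)$, independent of $\pi$. It vanishes on symbols of units and sends $\{\pi,u_2,\ldots,u_j\}$ to $\{\bar u_2,\ldots,\bar u_j\}$. We have
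\[
\partial(xy)=\partial(x)s_\pi(y)+(-1)^{\deg x}s_\pi(x)\partial(y)+\{-1\}\partial(x)\partial(y).
\]
\item[(K2)] Residues commute with extensions of discretely valued fields, up to multiplication by the ramification index.
\item[(K3)] The map $K_*(F)\to K_*(F(t))$ is injective. Its image is the intersection of the kernels of the residues at the primes of $F[t]$. Taking leading coefficients defines a ring morphism $\lc=s_{1/t}$, which is a retraction of this map.
\end{enumerate}

\begin{defi}
For a unique factorisation domain $S$, let $A_*(S)$ be the set of elements of the Milnor ring of its fraction field whose residues vanish at all the prime elements of $S$.
\end{defi}

By (K1), this is a graded subring, with $A_0(S)=\Zb$ and $A_1(S)=S^\times$. We write $A=A_*(R)$, and $A_+$ for its ideal of elements of positive degree.

\begin{lem}\label{lem:homotopy}
We have $A_*(S[X])=A_*(S)$.
\end{lem}

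\begin{proof}
Let $F$ be the fraction field of $S$. The primes of $S[X]$ of positive degree correspond to the primes of $F[X]$. By (K3), an element has zero residue at all of them if and only if it lies in $K_*(F)$. The other primes of $S[X]$ are those of $S$. At such a prime, the ramification index is $1$ and the residue field extension has the form $\kappa\subset\kappa(X)$. We conclude by (K2) and the injectivity in (K3).
\end{proof}

\subsection{A PBW basis}

Let $E(V)$ be the fraction field of the polynomial ring $\Sym_R(V)$. A partial basis $b=(v_1,\ldots,v_s)$ has a symbol $\{b\}=\{v_1,\ldots,v_s\}\in K_s(E(V))$. The empty partial basis has symbol $1$.

\begin{defi}
We denote by $M(V)$ the graded right $A$-submodule of $K_*(E(V))$ generated by the symbols of all the partial bases of $V$.
\end{defi}

A generator of a line $L$ is a prime element of $\Sym_R(V)$, with residue field $E(V/L)$. Let $\partial_L$ be the corresponding residue. It is right $A$-linear. If $L=Rv_i$, it sends $\{b\}$ to $(-1)^{i-1}$ times the symbol of the images of the other vectors. If no vector of $b$ spans $L$, it sends $\{b\}$ to $0$. In particular, $\partial_L$ maps $M(V)$ to $M(V/L)$.

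For a flag $\varphi=(W_0\subset\cdots\subset W_s)$, we set
\[
\partial_\varphi=\partial_{W_s/W_{s-1}}\circ\cdots\circ\partial_{W_1}:M(V)\longrightarrow M(V/W_s).
\]
If $b$ has $s$ vectors, then $\partial_\varphi\{b\}\in\Zb$ is the coefficient of $\varphi$ in $[b]$.

\begin{lem}\label{lem:constant}
If $x\in M(V)$ satisfies $\partial_Lx=0$ for every line $L$, then $x\in A$.
\end{lem}

\begin{proof}
Let $p$ be a prime of $\Sym_R(V)$ which does not generate a line of $V$. The vectors of any partial basis are units at $p$, and the elements of $A$ have zero residue at $p$ by Lemma \ref{lem:homotopy}. By (K1), the residue at $p$ vanishes on $M(V)$. Hence $x$ lies in $A_*(\Sym_R(V))$, which equals $A$ by Lemma \ref{lem:homotopy}.
\end{proof}

For every summand $W\subset V$, we choose a $\Zb$-basis $\mathcal B_W$ of $\St(W)$. By Lemma \ref{lem:AR}, each $z\in\mathcal B_W$ can be written $\sum_bn_b[b]$, where $b$ runs over bases of $W$. We fix such an expression and set
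\[
m_z=\sum_bn_b\{b\}.
\]
For $W=0$, we take $\mathcal B_0=\{1\}$ and $m_1=1$.

\begin{prop}\label{prop:PBW}
The elements $m_z$, for all summands $W$ and all $z\in\mathcal B_W$, form a basis of the right $A$-module $M(V)$.
\end{prop}

\begin{proof}
Let $M^{\leq s}$ be the set of $x\in M(V)$ such that $\partial_\varphi x=0$ for every flag of length $s+1$. These submodules increase from $M^{\leq-1}=0$ to $M^{\leq n}=M(V)$.

Let $x\in M^{\leq s}$. For every flag $\varphi$ of length $s$, Lemma \ref{lem:constant} shows that $\partial_\varphi x\in A$. Only finitely many of these elements are non-zero, so we can set
\[
r_s(x)=\sum_\varphi\varphi\otimes\partial_\varphi x.
\]
We check that $r_s(x)$ satisfies the cycle condition. Fix $1\leq i\leq s-1$ and all the members of $\varphi$ except $W_i$. It suffices to show that the sum of the corresponding maps $\partial_\varphi$ vanishes on every symbol $\{b\}$, whatever the length of $b$. The flags which contribute are spanned by ordered subsets of $s$ vectors of $b$. Exchanging the vectors in positions $i$ and $i+1$ pairs these flags, and the two contributions of a pair are opposite.

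We obtain an $A$-linear map
\[
r_s:M^{\leq s}\longrightarrow\bigoplus_{\operatorname{rk}W=s}\St(W)\otimes A,
\]
whose kernel is $M^{\leq s-1}$. If $W$ has rank $s$ and $z\in\mathcal B_W$, then $m_z\in M^{\leq s}$ and $r_s(m_z)=z\otimes1$. These elements therefore form a basis of $M^{\leq s}/M^{\leq s-1}$.
\end{proof}

\begin{defi}
The \emph{constant term} $\varepsilon:M(V)\to A$ is the coefficient of $m_1=1$ in this basis. It is $A$-linear, preserves degrees, and is the identity on $A$.
\end{defi}

\begin{cor}\label{cor:PBW}
\leavevmode
\begin{enumerate}
\item Let $\sum_bn_b[b]=0$, where $b$ runs over bases of $V$ and $n\geq1$. Then $\sum_bn_b\{b\}\in M(V)A_+$.
\item Let $J$ be a homogeneous ideal of $A$, and let $x\in M(V)$ satisfy $\partial_Lx\in M(V/L)J$ for every line $L$. Then $x-\varepsilon(x)\in M(V)J$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The element lies in $M^{\leq n-1}$ and has degree $n$, whereas the basis elements of $M^{\leq n-1}$ have degree at most $n-1$.

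(2) Write $x=\sum m_z\alpha_z$. Removing the terms with $\alpha_z\in J$ preserves the hypothesis, so we assume that every non-zero $\alpha_z$ lies outside $J$. Let $s$ be the largest degree of a basis element which still occurs, and suppose that $s\geq1$. For a flag $\varphi$ of length $s$, the element $\partial_\varphi x$ lies in $A\cap M(V/W_s)J$. This intersection is $J$, as we see by applying the constant term of $M(V/W_s)$. Hence $r_s(x)=\sum z\otimes\alpha_z$, where $z$ runs over the bases $\mathcal B_W$ of rank $s$, vanishes in $\bigoplus_W\St(W)\otimes A/J$. All these $\alpha_z$ then lie in $J$, a contradiction.
\end{proof}

\subsection{An invariant of relations}

Let $I_n$ be the component of degree $n$ of $A_+/A_+^2$.

\begin{prop}\label{prop:invariant}
For $n\geq2$, the formula $c(b)=\varepsilon\{b\}$ defines a $\GL(V)$-invariant morphism
\[
c:\Rel(V)/\Dec(V)\longrightarrow I_n.
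\]
\end{prop}

\begin{proof}
If $b$ is a non-empty partial basis, $\varepsilon\{b\}$ has positive degree. Therefore
\begin{equation}\label{eq:kill}
\varepsilon(\{b\}\alpha)\in A_+^2\qquad\text{for $b$ non-empty and $\alpha\in A_+$.}
\end{equation}

Exchanging two vectors of a basis changes the sign of its symbol. Multiplying a vector by a unit $u$ adds $\pm\{b'\}\{u\}$, where $b'$ has $n-1\geq1$ vectors. By \eqref{eq:kill}, the map $c$ is well defined on $\Fr(V)$.

Let $V=Rv\oplus W$ and let $\rho=\sum n_bb$ be an element of $\Rel(W)$. By Corollary \ref{cor:PBW}(1), we can write $\sum n_b\{b\}=\sum_i\{b_i\}\alpha_i$ in $K_*(E(W))$, where the $b_i$ are partial bases of $W$ and $\alpha_i\in A_+$. In $K_*(E(V))$, this gives
\[
\sum n_b\{v,b\}=\sum_i\{v,b_i\}\alpha_i.
\]
Each $(v,b_i)$ is a non-empty partial basis of $V$. By \eqref{eq:kill}, the map $c$ vanishes on $\Dec(V)$.

Finally, let $\rho=\sum n_bb$ be an element of $\Rel(V)$. By Corollary \ref{cor:PBW}(1) again, we have an expression $\sum n_b\{b\}=\alpha_0+\sum_i\{b_i\}\alpha_i$, with $\alpha_0\in A_n$, $\alpha_i\in A_+$ and $b_i$ non-empty. By \eqref{eq:kill}, $c(\rho)$ is the class of $\alpha_0$ for any such expression. An element $g\in\GL(V)$ acts on $E(V)$ and fixes $E$. It turns this expression into one for $g\rho$ with the same $\alpha_0$.
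\end{proof}

\begin{rque}
The group $I_n$ vanishes for $n\geq2$ when $R$ is a field, in agreement with \cite{MPW}. By (K3), it also vanishes when $R=k[t]$. We will see that inverting a single polynomial can make it non-zero.
\end{rque}

\section{Main theorem}

In this section, $F/k$ is a Galois extension, finite or not, and $Z$ is a subset of $F$ stable under the Galois group. The ring $R$ is obtained from $k[t]$ by inverting the minimal polynomials of the elements of $Z$. We fix $\theta\in Z$ and denote by $f$ its minimal polynomial.

The ring $R$ is Euclidean. Indeed, a non-zero $a\in R$ is the product of a unit and of a monic polynomial $a_0$ prime to the inverted polynomials. Since $R/aR=k[t]/(a_0)$, we can take $\delta(a)=1+\deg a_0$.

\subsection{The residue of a product}

\begin{defi}\label{def:B}
Let $B_*$ be the quotient of the ring $K_*(F)$ by the ideal generated by the following elements of degree $1$:
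\begin{itemize}
\item $\{a\}$, for $a\in k^\times$,
\item $\{\sigma(a)/a\}$, for $a\in F^\times$ and $\sigma\in\operatorname{Gal}(F/k)$,
\item $\{\theta-z\}$, for $z\in Z$ not conjugate to $\theta$.
\end{itemize}
\end{defi}

Since $K_*(F)$ is generated in degree $1$, any two Galois conjugate elements have the same image in $B_*$. We identify $k[t]/(f)$ with $k(\theta)\subset F$. The residue at $f$ then induces a morphism
\[
\psi:A_n\xrightarrow{\ \partial_f\ }K_{n-1}(k(\theta))\longrightarrow B_{n-1}.
\]

\begin{lem}\label{lem:psi}
The morphism $\psi$ factors through $I_n$.
\end{lem}

\begin{proof}
We have $\{-1\}=0$ in $B_*$. By the product formula of (K1), it is enough to prove that $s_f(\alpha)$ vanishes in $B_j$ for every $\alpha\in A_j$ with $j\geq1$.

Let $\alpha_F$ be the image of $\alpha$ in $K_j(F(t))$. By (K2), its residues at the primes of $F[t]$ vanish, except at finitely many primes $t-z$ with $z\in Z$. Denote by $\beta_z\in K_{j-1}(F)$ the residue at $t-z$. As $\alpha_F$ is Galois invariant, we have $\beta_{\sigma(\theta)}=\sigma(\beta_\theta)$. The element $\alpha_F-\sum_z\{t-z\}\beta_z$ has no residue. By (K3), it equals its leading coefficient, so that
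\[
\alpha_F=\lc(\alpha_F)+\sum_{z\in Z}\{t-z\}\beta_z.
\]

Since $f$ is separable, it is a uniformiser of $F(t)$ at $t-\theta$. We apply the corresponding morphism $s_f$, which extends the one of $k(t)$, and we pass to $B_j$. The term $\lc(\alpha_F)$ comes from $K_j(k)$ and vanishes. If $z$ is not conjugate to $\theta$, then $s_f\{t-z\}=\{\theta-z\}$ vanishes too. For the roots $z$ of $f$, all the $\beta_z$ have the same image. We are left with
\[
\Bigl(\sum_{f(z)=0}s_f\{t-z\}\Bigr)\beta_\theta=s_f\{f\}\,\beta_\theta=0.\qedhere
\]
\end{proof}

\subsection{Rewriting an apartment in a second lattice}

Let $n\geq2$ and let $b=(v_1,\ldots,v_n)$ be a basis of $V$. Fix $\lambda_2,\ldots,\lambda_n\in k(\theta)^\times$ and polynomials $g_i\in k[t]$ with $g_i(\theta)=\lambda_i$. Let $\Lambda=\bigoplus_ik[t]v_i$, and let $\Lambda'$ be the kernel of the $k[t]$-linear map
\[
\Lambda\longrightarrow k(\theta),\qquad v_1\mapsto1,\quad v_i\mapsto\lambda_i\quad(i\geq2).
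\]
The $k[t]$-module $\Lambda'$ has the basis
\[
u_1=fv_1,\qquad u_i=v_i-g_iv_1\quad(i\geq2).
\]
As $f$ is invertible in $R$, every basis of $\Lambda'$ is a basis of $V$. Moreover $\St(\Lambda')=\St(V)$, since both depend only on $V\otimes k(t)$. Lemma \ref{lem:AR}, applied to the ring $k[t]$, rewrites $[b]$ as $\sum n_{b'}[b']$, where $b'$ runs over bases of $\Lambda'$. We set
\[
\rho=b-\sum n_{b'}b'\in\Rel(V)\qquad\text{and}\qquad x=\{b\}-\sum n_{b'}\{b'\}\in M(V).
\]
Let $J$ be the ideal of $A$ generated by the elements $\{a\}$ with $a\in k^\times$.

\begin{lem}\label{lem:reduction}
We have $x-\varepsilon(x)\in M(V)J$.
\end{lem}

\begin{proof}
Let $L$ be a line of $V$. Denote by $\Lambda_L$ and $\Lambda'_L$ the images of $\Lambda$ and $\Lambda'$ in $V/L$; they are free $k[t]$-modules of rank $n-1$. Each $\partial_L\{b'\}$ is zero or, up to sign, the symbol of a basis of $\Lambda'_L$.

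The same is true for $\partial_L\{b\}$. Indeed, this element is zero unless $L=Rv_i$ for some $i$, and in that case it is, up to sign, the symbol of a basis of $\Lambda_L$. The module $\Lambda/\Lambda'\cong k(\theta)$ is simple and $v_i$ has non-zero image in it. So $\Lambda=\Lambda'+k[t]v_i$ and $\Lambda_L=\Lambda'_L$.

Thus $\partial_Lx$ is a combination of symbols of bases of $\Lambda'_L$. The corresponding combination of apartments is $d_L([b]-\sum n_{b'}[b'])=0$. We apply Corollary \ref{cor:PBW}(1) to the module $\Lambda'_L$ over the ring $k[t]$. Since $A_*(k[t])=K_*(k)$, the element $\partial_Lx$ is a combination of symbols of partial bases of $\Lambda'_L$, with coefficients of positive degree in $K_*(k)$. It therefore lies in $M(V/L)J$. Corollary \ref{cor:PBW}(2) concludes the proof.
\end{proof}

\begin{lem}\label{lem:value}
We have $\psi(c(\rho))=-\{\lambda_2,\ldots,\lambda_n\}$ in $B_{n-1}$.
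\end{lem}

\begin{proof}
The field $E(V)$ is the fraction field of $k[t][u_1,\ldots,u_n]$. Let $\partial'$ be the residue at the prime $f$ of this ring. Its residue field is $\kappa=k(\theta)(u_1,\ldots,u_n)$. We write $\equiv$ for equality modulo the ideal generated by $k^\times$ in the Milnor ring under consideration. The map $\partial'$ respects this relation.

The vectors of a basis of $\Lambda'$ are not divisible by $f$. Hence $\partial'\{b'\}=0$ for all $b'$. On the other hand, $\{v_1,v_1\}\equiv0$, so that
\[
\{b\}\equiv\{v_1,\,v_2/v_1,\,\ldots,\,v_n/v_1\}.
\]
The element $v_1=u_1/f$ has valuation $-1$, and $v_i/v_1=g_i+fu_i/u_1$ is a unit with residue class $\lambda_i$. We get $\partial'x\equiv-\{\lambda_2,\ldots,\lambda_n\}$.

By Lemma \ref{lem:reduction}, we have $x\equiv\varepsilon(x)$. By (K2), it follows that
\[
\partial_f\,\varepsilon(x)\equiv-\{\lambda_2,\ldots,\lambda_n\}
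\]
in $K_{n-1}(\kappa)$. Taking leading coefficients in $u_1,\ldots,u_n$ successively gives a ring retraction $K_*(\kappa)\to K_*(k(\theta))$. The same congruence thus holds in $K_{n-1}(k(\theta))$, and it becomes an equality in $B_{n-1}$.
\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq2$, there is a $\GL_n(R)$-invariant morphism
\[
\tH_{n-1}(\CB(R^n))\longrightarrow B_{n-1}
\]
whose image is the image of $K_{n-1}(k(\theta))$ in $B_{n-1}$.
\end{thm}

\begin{proof}
By Propositions \ref{prop:homology} and \ref{prop:invariant} and Lemma \ref{lem:psi}, the composite $\psi\circ c$ is defined on $\tH_{n-1}(\CB(R^n))$ and is invariant. By construction, its values come from $K_{n-1}(k(\theta))$. By Lemma \ref{lem:value}, they include the images of all the symbols $\{\lambda_2,\ldots,\lambda_n\}$.
\end{proof}

\section{Counter-examples to the connectivity conjecture}

Rognes's conjecture requires $\tH_{n-1}(\CB(R^n))=0$ for $n\geq3$, since $n-1<2n-3$ in this range. It remains to exhibit extensions for which the image in Theorem \ref{thm:main} is non-zero. The first one is a number field of degree $4$. The second one treats all ranks at once.

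\subsection{First counter-example}

\begin{thm}
Let $R=\Qb[t,(t^4-10t^2+1)^{-1}]$. There is a $\GL_3(R)$-invariant surjection $\tH_2(\CB(R^3))\to\Zb/2$. In particular, Rognes's connectivity conjecture is false.
\end{thm}

\begin{proof}
We take $k=\Qb$, $\theta=\sqrt2+\sqrt3$ and $F=k(\theta)=\Qb(\sqrt2,\sqrt3)$. The set $Z$ consists of the four roots of $f=t^4-10t^2+1$. By Theorem \ref{thm:main}, it is enough to construct a surjection $B_2\to\Zb/2$.

The prime $3$ is inert in $\Qb(\sqrt2)$ and ramified in $\Qb(\sqrt3)$. So $F$ has a unique prime above $3$, with uniformiser $\pi=\sqrt3$ and residue field $\Fb_9=\Fb_3(\sqrt2)$. Its residue gives a morphism
\[
h:K_2(F)\longrightarrow\Fb_9^\times/(\Fb_9^\times)^2\cong\Zb/2.
\]
Every element of $\Fb_3^\times$ is a square in $\Fb_9$. Hence, for units $u$ and $w$, the element $h\{\pi^iu,\pi^jw\}$ is the class of $\bar w^{\,i}\bar u^{-j}$. In particular, $h$ is onto. Moreover $h\{a,-\}=0$ as soon as $a=\pi^iu$ with $i$ even and $\bar u$ a square.

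Every $a\in\Qb^\times$ has this form. So does every quotient $\sigma(a)/a$. Indeed, $\sigma(\pi)/\pi=\pm1$, and $\sigma$ acts on $\Fb_9$ by the identity or by $y\mapsto y^3$, so that $\sigma(u)/u$ reduces to $1$ or to $\bar u^2$. The third family of Definition \ref{def:B} is empty. Thus $h$ factors through $B_2$.
\end{proof}

\subsection{Second counter-example}

For each pair $a=(m,N)$ of integers with $m\geq1$ and $N\geq2$, we take $m$ indeterminates $x_{a,1},\ldots,x_{a,m}$. Let $F$ be the field generated over $\Cb$ by all of them. Let $k$ be the subfield generated over $\Cb$ by the powers $x_{a,i}^N$, where $N$ is the second entry of $a$. The extension $F/k$ is Galois, and its group multiplies the $x_{a,i}$ independently by $N$-th roots of unity. We set
\[
\theta_a=x_{a,1}+\cdots+x_{a,m}.
\]
Let $Z$ be the set of all the conjugates of all the $\theta_a$, and let $R$ be the corresponding localisation of $k[t]$.

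\begin{thm}\label{thm:second}
For this Euclidean domain $R$ and all $n,N\geq2$, there is a $\GL_n(R)$-invariant surjection $\tH_{n-1}(\CB(R^n))\to\Zb/N$. The vanishing range of Proposition \ref{prop:homology} is therefore optimal in every rank.
\end{thm}

\begin{proof}
Set $m=n-1$ and $a=(m,N)$. We write $x_i=x_{a,i}$ and apply Theorem \ref{thm:main} to $\theta=\theta_a$. A Galois automorphism which fixes $\theta$ fixes every $x_i$. Hence $k(\theta)=k(x_1,\ldots,x_m)$.

Order $\Zb^m$ lexicographically. Let $w:F^\times\to\Zb^m$ be the valuation which sends a polynomial to its least exponent in $x_1,\ldots,x_m$, the other indeterminates being treated as constants. For $y\neq0,1$, either one of $w(y)$ and $w(1-y)$ is zero, or they are equal. So $w$ induces a ring morphism
\[
K_*(F)\longrightarrow{\textstyle\bigwedge^*}(\Zb/N)^m.
\]

This morphism factors through $B_*$. Indeed, $w(k^\times)\subset N\Zb^m$, and $w$ is Galois invariant. If $z\in Z$ is not conjugate to $\theta$, then $w(z)=0<w(\theta)$, so that $w(\theta-z)=0$. Finally, the symbol $\{x_1,\ldots,x_m\}\in K_m(k(\theta))$ is sent to a generator of $\bigwedge^m(\Zb/N)^m\cong\Zb/N$.
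\end{proof}

By \cite{Rog}, the $n$-th layer of the rank filtration of the $K$-theory spectrum of $R$ is the spectrum of homotopy orbits of $\GL_n(R)$ acting on $\Sigma^\infty\Sigma\CB(R^n)$. The conjecture would make this layer $(2n-3)$-connected.

\begin{cor}
For the ring of Theorem \ref{thm:second} and every $n\geq2$, the $n$-th layer of the rank filtration is $(n-1)$-connected and is not $n$-connected.
\end{cor}

\begin{proof}
By Proposition \ref{prop:homology} and the Hurewicz theorem, the layer is $(n-1)$-connected, and its $n$-th homotopy group is the group of $\GL_n(R)$-coinvariants of $\tH_{n-1}(\CB(R^n))$. This group is non-zero by Theorem \ref{thm:second}.
\end{proof}

\begin{thebibliography}{KMPW22}

\bibitem[AR79]{AR} A. Ash and L. Rudolph, \emph{The modular symbol and continued fractions in higher dimensions}, Invent. Math. 55 (1979), 241--250.

\bibitem[Bec02]{Bec} K. J. Becher, \emph{Milnor $K$-groups and finite field extensions}, $K$-Theory 27 (2002).

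\bibitem[BDH18]{BDH} J. Bellier-Mill\`es, B. Delcroix-Oger and E. Hoffbeck, \emph{Operads with compatible CL-shellable partition posets admit a Poincar\'e--Birkhoff--Witt basis}, arXiv preprint, 2018.

\bibitem[BPW24]{BPW} B. Br\"uck, K. I. Piterman and V. Welker, \emph{The common basis complex and the poset of partial decompositions}, Int. Math. Res. Not. (2024).

\bibitem[GKRW20]{GKRW} S. Galatius, A. Kupers and O. Randal-Williams, \emph{$E_\infty$-cells and general linear groups of infinite fields}, arXiv:2005.05620.

\bibitem[GS06]{GS} P. Gille and T. Szamuely, \emph{Central simple algebras and Galois cohomology}, Cambridge University Press, 2006.

\bibitem[HHS]{HHS} P. Hanlon, P. Hersh and J. Shareshian, \emph{A $\GL_n(q)$ analogue of the partition lattice}, preprint.

\bibitem[KMPW22]{KMPW} A. Kupers, J. Miller, P. Patzt and J. C. H. Wilson, \emph{On the generalized Bykovskii presentation of Steinberg modules}, Int. Math. Res. Not. (2022).

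\bibitem[Mil70]{Mil} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.

\bibitem[MPW23]{MPW} J. Miller, P. Patzt and J. C. H. Wilson, \emph{On rank filtrations of algebraic $K$-theory and Steinberg modules}, arXiv:2303.00245.

\bibitem[OS80]{OS} P. Orlik and L. Solomon, \emph{Combinatorics and topology of complements of hyperplanes}, Invent. Math. 56 (1980), 167--189.

\bibitem[Rog92]{Rog} J. Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology 31 (1992), 813--845.

\bibitem[Sol69]{Sol} L. Solomon, \emph{The Steinberg character of a finite group with $BN$-pair}, in Theory of Finite Groups, Benjamin, 1969, 213--221.

\bibitem[Sus84]{Sus} A. A. Suslin, \emph{Homology of $\GL_n$, characteristic classes and Milnor $K$-theory}, Lecture Notes in Math. 1046, Springer, 1984, 357--375.

\bibitem[Val07]{Val} B. Vallette, \emph{Homology of generalized partition posets}, J. Pure Appl. Algebra 208 (2007), 699--725.

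\end{thebibliography}

\end{document}
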